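\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\vac{|0\rangle}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\te{\theta}
\def\ep{\varepsilon}
\def\g{\mathfrak g}
\def\m{\mathfrak m}
\def\sl{\mathfrak{sl}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Vertex algebras with three strong generators: an ADE classification}
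\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakalov and De Sole classified the non-linear Lie conformal algebras generated by a free boson and two fields of opposite charges. We classify graded vertex algebras with three strong generators without prescribing the form of the $\la$-brackets and without assuming free generation. If such an algebra is not lisse, and the origin is the only zero-dimensional leaf of its associated variety, then it is a quotient of an affine vertex algebra of $\sl_2$ or of an algebra $V_\g$, where $\g$ is simply laced of rank at least two. The Bakalov--De Sole algebras form the series $A$. We also settle the cases that they left open for their own brackets, namely a boson of level zero and non-homogeneous brackets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Vertex algebras and non-linear Lie conformal algebras}

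A \emph{vertex algebra} $V$ over $\CC$, possibly with odd elements, has a vacuum vector $\vac$, a translation operator $T$, and fields $Y(a,w)=\sum a_{(n)}w^{-n-1}$. Its structure is encoded by the normally ordered product ${:}ab{:}=a_{(-1)}b$ and the $\la$-bracket $[a_\la b]=\sum_{n\ge0}\la^n a_{(n)}b/n!$. These operations satisfy sesqui-linearity, skew-symmetry, the Jacobi identity, quasi-commutativity, quasi-associativity, and the left and right Wick formulas. We use these identities in the form given in \cite[\S1.1]{BD}.

We call $V$ \emph{graded} if it is graded by a weight $\Delta\in\frac12\ZZ_{\ge0}$ such that $\Delta(Ta)=\Delta(a)+1$ and $\Delta(a_{(n)}b)=\Delta(a)+\Delta(b)-n-1$. No conformal vector is required. Elements $u_i$ \emph{strongly generate} $V$ if the normally ordered monomials in the $T^nu_i$ span $V$. They \emph{freely generate} $V$ if the ordered monomials form a basis. Generators of a graded algebra are always taken homogeneous and of positive weight. De Sole and Kac \cite{DK1} showed that the freely generated graded vertex algebras are the enveloping algebras $V(R)$ of \emph{non-linear Lie conformal algebras} $R$.

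\subsection{The classification of Bakalov and De Sole}

The paper \cite{BD} treats three generators $h,e,f$, with $h$ even, whose brackets have the form
\begin{equation}\label{bd}
\begin{gathered}
[h_\la h]=\al\la\vac,\qquad [h_\la e]=e,\qquad [h_\la f]=-f,\\
[e_\la e]=[f_\la f]=0,\qquad [e_\la f]={:}P(\la;h,Th,\dots){:}\,.
\end{gathered}
\end{equation}
For each polynomial $p$ there is a non-linear Lie conformal algebra $R_p$ with even generators, $\al=-1$ and $P=p(\la+T-h)1$ \cite[Proposition 2.1]{BD}. For $p=\la^d$ its enveloping algebra is denoted by $V^d_{-1}$.

Suppose that $P$ is homogeneous of degree $d\ge1$. By \cite[Theorem 2.2]{BD}, the freely generated algebras satisfying \eqref{bd} are the universal affine algebras $V^k(\sl_2)$ and the algebras $V^d_{-1}$. If free generation is dropped but $\al\ne0$, one obtains their quotients and the lattice algebras $V_{\ZZ\sqrt{d+1}}$ \cite[Theorem 2.3]{BD}.

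\subsection{Two problems}

The main restriction in these theorems is the shape of \eqref{bd}. To replace it by an intrinsic condition, recall that $R_V=V/V_{(-2)}V$ is a Poisson algebra, with product ${:}ab{:}$ and bracket $a_{(0)}b$. Its reduced spectrum $X_V$ is the \emph{associated variety} \cite{A1}, a cone with vertex $0$. The algebra $V$ is \emph{lisse} if $X_V=\{0\}$, and \emph{quasi-lisse} if $X_V$ has finitely many symplectic leaves \cite{AK}. Consider the condition
\begin{equation}\tag{I}
X_V\neq\{0\},\quad\text{and the set of zeros of the Poisson bracket on $X_V$ is $\{0\}$.}
\end{equation}
It holds for $V^k(\sl_2)$ and $V^d_{-1}$. It also holds for every quasi-lisse algebra that is not lisse and has no generators of weight $1/2$.

\begin{problem}\label{p1}
Find all graded vertex algebras with three strong generators that satisfy (I).
\end{problem}

Here the weights, the parities, the $\la$-brackets and the relations are all unknown. The second problem is \cite[Problem 1.1]{BD}, which was solved there for $\al\ne0$ and homogeneous $P$.

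\begin{problem}\label{p2}
Find the vertex algebras strongly generated by $h,e,f$ with the brackets \eqref{bd}, for arbitrary $\al$ and $P$.
\end{problem}

The answer to Problem \ref{p1} is an ADE list. We solve Problem \ref{p2} up to a nilpotent ideal, which can occur only for $\al=0$.

The algebras on the ADE list are quotients of subregular $W$-algebras at the critical level. Their existence follows from known results, in particular those of Arakawa \cite{A2}; our contribution is that the list is complete. In type $A$, a relation with these $W$-algebras was predicted in \cite[\S1.5]{BD}, and the critical-level brackets were computed by Genra and Kuwabara \cite{GK}. Our proof compares $\la$-brackets order by order, using variational Poisson cohomology \cite{DK3,G,LZ}. A general deformation theory of this kind, with applications to smooth symplectic varieties, is due to Butson and Nair \cite{BN}. We need the cohomology at a singular point of the Poisson structure. Its derivative-free part was computed by Pichereau \cite{P}, and Theorem \ref{t-h2} below concerns the part with derivatives.

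\subsection{Plan of the paper}

Section \ref{s-main} contains the statements. In Section \ref{s-prel} we determine the Poisson bracket and bound the relations among the generators. In Section \ref{s-def} we show that the $\la$-bracket has no infinitesimal deformations. In Section \ref{s-jac} we show that the Jacobi identity cannot depend on the relations, and we solve Problem \ref{p1}. Problem \ref{p2} is solved in Section \ref{s-bos}, which is independent of Sections \ref{s-prel}--\ref{s-jac}. Section \ref{s-poi} treats Poisson vertex algebras.

\section{Classification results}\label{s-main}

\subsection{Simple singularities}

Let $\cO=\CC[x,y,z]$ and $\phi=z^2+g(x,y)$, where $g$ and the weights of the variables are as follows.
\begin{equation}\label{table}
\begin{array}{llll}
\text{type}& g&(\Delta_x,\Delta_y,\Delta_z)&N\\ \hline
A_r\ (r\ge1)& y^2+x^{r+1}&(1,\frac{r+1}2,\frac{r+1}2)&r+1\\
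D_r\ (r\ge4)& xy^2+x^{r-1}&(2,r-2,r-1)&2r-2\\
E_6&y^3+x^4&(3,4,6)&12\\
E_7&y^3+x^3y&(4,6,9)&18\\
E_8&y^3+x^5&(6,10,15)&30
\end{array}
\end{equation}
The weight $N$ of $\phi$ is the Coxeter number, and
\[
\Delta_x\le\Delta_y\le\Delta_z=N/2,\qquad \Delta_x+\Delta_y+\Delta_z=N+1.
\]
We also write $u_1,u_2,u_3$ for $x,y,z$, and we denote partial derivatives of polynomials by subscripts. Put $F=\{\phi=0\}$, and define a Poisson bracket $\pi_{ij}=\{u_i,u_j\}$ by
\begin{equation}\label{pi}
\{x,y\}=\phi_z,\qquad\{y,z\}=\phi_x,\qquad\{z,x\}=\phi_y.
\end{equation}

\subsection{The vertex algebras $V_\g$}\label{s-vg}

Let $\g$ be a simply-laced simple Lie algebra of rank $r$, with basic invariants $p_1,\dots,p_r$ listed by increasing degree. Let $S$ be the Slodowy slice at a subregular nilpotent element, and let $\cW$ be the corresponding $W$-algebra at the critical level $-N$. We use three known facts.
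\begin{enumerate}
\item[(i)] The algebra $\cW$ is graded, $R_\cW=\CC[S]$, and homogeneous lifts of homogeneous coordinates on $S$ freely generate $\cW$ (\cite{DK2}, \cite[\S2]{A2}).
\item[(ii)] The Feigin--Frenkel center provides homogeneous central elements $Z_j\in\cW$ lifting $p_j|_S$. The quotient $L_\g=\cW/(Z_1,\dots,Z_r)$ is simple, and $R_{L_\g}=\CC[S]/(p_1,\dots,p_r)$ \cite[Theorems 1.1 and 1.2]{A2}.
\item[(iii)] There are homogeneous coordinates $p_1,\dots,p_{r-1},x,y,z$ on $S$ such that, on the locus $p_1=\dots=p_{r-1}=0$, the function $p_r$ is the polynomial $\phi$ of the same type as $\g$ \cite[\S8]{S}. On this locus the bracket is a nonzero constant multiple of \eqref{pi} \cite[\S5]{DSV}.
\end{enumerate}
Define
\[
V_\g=\cW/(Z_1,\dots,Z_{r-1}).
\]
Since the $Z_j$ are central, $V_\g$ is freely generated by three even elements, with the weights \eqref{table}. After rescaling these elements, $R_{V_\g}=\cO$ with the bracket \eqref{pi}. The unique simple graded quotient of $V_\g$ is $L_\g$, and $R_{L_\g}=\CC[F]$.

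\subsection{Solution of Problem \ref{p1}}

Our main result is proved in Section \ref{s-pf}.

\begin{theorem}\label{t-main}
Let $V$ be a graded vertex algebra that has three strong generators and satisfies {\rm(I)}. Then $V$ is a quotient of one of the following{\rm:}
\begin{enumerate}
\item[(a)] $V^k(\sl_2)$, where $k\in\CC$;
\item[(b)] $V_\g$, where $\g$ is simply laced and simple of rank at least $2$.
\end{enumerate}
Conversely, every non-lisse graded quotient in {\rm(a)} and every nonzero graded quotient in {\rm(b)} satisfies {\rm(I)}.
\end{theorem}

The surjection preserves weights, except that in type $A$ the grading of $V$ may first have to be shifted by the zero mode of a field of weight one.

\begin{corollary}\label{c-free}
Let $R$ be a non-linear Lie conformal algebra with three even generators $u_i$. Suppose that the origin is the only common zero of the polynomials $\{u_i,u_j\}$. Then $V(R)$ is isomorphic to $V^k(\sl_2)$ or to some $V_\g$.
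\end{corollary}

In particular $V^d_{-1}\simeq V_{\sl_{d+1}}$. Besides the algebras of \cite[Theorem 2.2]{BD}, there is thus one further infinite series, and there are three exceptional algebras.

\begin{corollary}\label{c-ql}
Let $V$ be a simple graded quasi-lisse vertex algebra with three strong generators of weights $\ge1$. Then $V$ is lisse, or a simple affine algebra $L_k(\sl_2)$, or one of the algebras $L_\g$ with $r\ge2$. In the last case the grading is not given by a conformal vector.
\end{corollary}

\begin{remark}
We do not classify all algebras with three generators: the lisse ones and those whose bracket vanishes along a curve are not covered. The latter admit no discrete list. Indeed, let $z$ be central of weight $1$, let $x,y$ have weight $(m+1)/2$, and let $[x_\la x]=[y_\la y]=0$. Then $[x_\la y]$ may be any polynomial of weight $m$ in $\la,z,Tz,\dots$. For $m>1$, changes of generators remove at most five parameters, so the number of moduli is unbounded.
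\end{remark}

\subsection{Solution of Problem \ref{p2}}

An ideal is called \emph{nilpotent} if, for some $s$, every product of $s$ modes of its elements is zero. The next theorem assumes no grading and contains \cite[Theorems 2.2 and 2.3]{BD}.

\begin{theorem}\label{t-bos}
Let $V\ne0$ be strongly generated by $h,e,f$ with the brackets \eqref{bd}, where $\al$ and $P$ are arbitrary. After rescaling $e$ and adding a multiple of $\vac$ to $h$, one of the following holds{\rm:}
\begin{enumerate}
\item[(a)] $P=0$ or $P=1$, so that \eqref{bd} is an ordinary Lie conformal algebra with a central element;
\item[(b)] $P=h+\al\la$, and $V$ is a quotient of $V^{2\al}(\sl_2)$;
\item[(c)] $\al=-1$, and $V$ is a quotient of $V(R_p)$ with $\deg p\ge2$;
\item[(d)] $\al=1/(d+1)$ with $d\ge2$, and $V\simeq V_{\ZZ\sqrt{d+1}}$;
\item[(e)] $\al=0$, and $e,f$ generate a nilpotent ideal with commutative quotient.
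\end{enumerate}
\end{theorem}

Case (e) cannot be replaced by a list. Any differential quotient of $\CC[h,Th,\dots]$ in which the coefficients of $P$ vanish is a solution with $e=f=0$. On the other hand, case (e) contains no noncommutative simple algebra.

\subsection{The Poisson case}

For a Poisson vertex algebra $U$, put $R_U=U/(U\cdot TU)$. Condition (I) then has the same meaning as before. Let $\cV_\phi$ be the algebra of differential polynomials in $x,y,z$ with the $\la$-bracket $[{u_i}_\la u_j]=\pi_{ij}$.

\begin{theorem}\label{t-poi}
A graded Poisson vertex algebra that has three strong generators and satisfies {\rm(I)} is a quotient of an affine Poisson vertex algebra of $\sl_2$, or of $\cV_\phi$ for some $\phi$ in \eqref{table} with $r\ge2$.
\end{theorem}

\section{Preliminary observations}\label{s-prel}

In this section $V$ is as in Theorem \ref{t-main}, with generators $u_i$ of weights $\Delta_i$. Recall that homogeneous elements strongly generate $V$ if and only if their images generate $R_V$ \cite{A1,Li}.

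\subsection{The Poisson bracket}

\begin{proposition}\label{p-pi}
The generators are even. After a change of generators, and a shift of the grading in type $A$, they have the weights \eqref{table} and the brackets \eqref{pi} in $R_V$. Moreover $F\subset X_V$.
\end{proposition}

\begin{proof}
The cone $X=X_V$ lies in $\CC^n$, where $n$ is the number of even generators. Its irreducible components and its singular locus are stable under Hamiltonian vector fields. The bracket vanishes along any stable subvariety of dimension at most one. By (I), every component therefore has dimension at least two. If $n\le2$, then $X=\CC^2$ and the single polynomial $\{u_1,u_2\}$ vanishes exactly at $0$, which is impossible. Hence $n=3$.

Lift the brackets to homogeneous polynomials $\pi_{ij}=-\pi_{ji}$, and put
\[
\omega=\pi_{23}\,du_1+\pi_{31}\,du_2+\pi_{12}\,du_3.
\]
This form has weight $N:=\sum\Delta_i-1$. We claim that $\omega=d\phi$, where $\phi$ has an isolated critical point at $0$ and $\{\phi=0\}\subset X$.

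Suppose first that $X=\CC^3$. The coefficients of $\omega$ form a regular sequence, and the Jacobi identity reads $\omega\wedge d\omega=0$. By exactness of the Koszul complex, $d\omega=\eta\wedge\omega$ for a $1$-form $\eta$ of weight $0$. Hence $\eta=0$ and $\omega$ is exact.

Otherwise $X=\{\phi=0\}$ is a reduced surface that is smooth outside $0$, and so it is normal. The bivector $\pi$ and the Jacobian bivector of $\phi$ are both tangent to $X\setminus0$ and nowhere zero on it. Their ratio is a homogeneous unit on $X$, hence a constant, which we absorb into $\phi$. Thus $\phi$ has weight $N$, and the coefficients of $\omega-d\phi$ are divisible by $\phi$. They have weight less than $N$, so they vanish. All critical points of $\phi$ lie on $X$ by Euler's identity. This proves the claim.

We next recall the reduction to normal form (cf.\ \cite{AGV}). Since the critical point is isolated, for each $i$ the polynomial $\phi$ contains a monomial $u_i^au_j$ with $a\ge1$. For the heaviest variable, the inequality $N<\sum\Delta_i$ forces $a=1$. By the graded splitting lemma there are two cases:
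\begin{itemize}
\item $\phi=ef+x^N$ with $\Delta_x=1$;
\item $\phi=z^2+g(x,y)$, where $g$ has no quadratic part, $\Delta_x\le\Delta_y$, and $\Delta_x+\Delta_y=N/2+1$.
\end{itemize}
In the second case $xy^3$ and $y^4$ have weight greater than $N$, so $g$ contains $xy^2$ or $y^3$. If $\Delta_x=\Delta_y$, then $g$ is a reduced binary cubic, which gives $D_4$. Otherwise the monomial $xy^2$ gives $D_r$ after completing a square. The monomial $y^3$ gives $\Delta_x>N/6$, so it is accompanied by $x^4$, $x^3y$ or $x^5$. These coordinate changes multiply $\pi$ by a constant, which is removed by a substitution $u_i\mapsto t^{\Delta_i}u_i$.

It remains to adjust the weights in the first case. The derivation $x_{(0)}$ preserves the finite-dimensional weight spaces of $V$. On the associated graded algebra (see Section \ref{s-rel}) it is diagonal, and $x,e,f$ have charges $0,1,-1$. Choose $e$ and $f$ in generalized eigenspaces of $x_{(0)}$. The only monomial of weight $\Delta_e$ and charge $1$ is $e$ itself. Hence $x_{(0)}e=e$, and likewise $x_{(0)}f=-f$. Skew-symmetry gives $x_{(0)}x=0$. Adding a multiple of $x_{(0)}$ to the grading operator, we get $\Delta_e=\Delta_f=N/2$. A linear substitution now turns $ef$ into $y^2+z^2$.
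\end{proof}

If $N=2$, the generators have weight $1$. They span the Lie algebra $\sl_2$, and $a_{(1)}b$ is an invariant form on it. So $V$ is a quotient of some $V^k(\sl_2)$. \emph{Until the end of Section \ref{s-jac} we assume $N\ge3$.}

\subsection{Relations among the generators}\label{s-rel}

Let $\cV=\cV_\phi=\CC[u_i^{(n)}]$. We give $u_i^{(n)}$ \emph{degree} $\Delta_i$ and \emph{order} $n$, so that weight is degree plus order. The variables $\la,\mu$ have degree $0$ and order $1$.

Order the variables of $\cV$, and let $\nu\colon\cV\to V$ send each monomial to the corresponding normally ordered product. Filter $V$ by the images of the subspaces of bounded degree. Then $\gr V$ is a Poisson vertex algebra whose part of order zero is $R_V$, and $\nu$ induces a surjective homomorphism $\cV\to\gr V$ \cite{A1,Li}. Its kernel $\cR$ is homogeneous for both degree and order. If $\nu(a)=0$, then the component of $a$ of highest degree lies in $\cR$.

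Let $\cJ=(\phi,T\phi,\dots)\subset\cV$. The hypersurface $F$ has rational singularities. By Musta\c t\u a's theorem \cite{M}, each jet scheme $J_mF$ is therefore reduced and irreducible of dimension $2(m+1)$. In particular, $\phi,T\phi,\dots$ is a regular sequence. The next argument is a simple instance of the method of \cite{AM}.

\begin{lemma}\label{l-rel}
We have $\cR\subset\cJ$. In particular, $\nu$ is injective in weights less than $N$.
\end{lemma}

\begin{proof}
Fix $q\in F\setminus0$. Since $q\in X_V$ and $\cR$ is homogeneous for the order, $\cR$ vanishes at the constant arc at $q$. Both $\cR$ and $\cJ$ are stable under the derivations ${u_i}_{(n)}$ with $n\ge0$. At the constant arc, ${u_i}_{(n)}$ takes the value $n!\sum_j\pi_{ij}(q)\,\partial/\partial u_j^{(n)}$. These vectors span the tangent space of $J_mF$ at that smooth point. Hence every element of $\cR$ vanishes there to infinite order on $J_mF$. As $J_mF$ is reduced and irreducible, the element is zero on $J_mF$.
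\end{proof}

Since $\Delta_i+\Delta_j-1<N$, there are unique $B_{ij}\in\cV[\la]$ of weight $\Delta_i+\Delta_j-1$ with $[{u_i}_\la u_j]=\nu(B_{ij})$. We call $B=(B_{ij})$ the \emph{table} of $V$. Its component of order zero is $\pi$.

\subsection{The variational complex}

Let $\cA=\cV\otimes\Lambda[\te_i^{(n)}]$, where $\te_i^{(n)}$ has degree $1-\Delta_i$ and order $n$. Let $\cA^p$ be the part with $p$ factors $\te$. Define an odd derivation $\de$, commuting with $T$, by
\begin{equation}\label{delta}
\begin{aligned}
\de x&=2z\te_y-g_y\te_z,&\qquad \de\te_x&=g_{xx}\te_y\te_z+g_{xy}\te_z\te_x,\\
\de y&=g_x\te_z-2z\te_x,& \de\te_y&=g_{xy}\te_y\te_z+g_{yy}\te_z\te_x,\\
\de z&=g_y\te_x-g_x\te_y,& \de\te_z&=2\te_x\te_y.
\end{aligned}
\end{equation}
It preserves degree and order, $\de^2=0$, and $\de\phi=0$. The quotient $\cF=\cA/T\cA$, with projection $\int$, is the variational Poisson complex of $\cV$.

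We use its standard interpretation \cite{DK3,G,LZ}. The substitution $\la^a\mapsto\te_i^{(a)}\te_j$ identifies skew-symmetric tables $K=(K_{ij})$ with elements of $\cF^2$. Consider the term linear in $K$ in the Poisson Jacobi identity for $\pi+K$. Under the substitution $\la^a\mu^b\mapsto\te_i^{(a)}\te_j^{(b)}\te_l$, it becomes $\de K$, up to a nonzero constant. An infinitesimal change of generators $u_i\mapsto u_i+\xi_i$ changes $\pi$ by a fixed nonzero multiple of $\de\int\sum\xi_i\te_i$.

\begin{lemma}\label{l-comp}
Let $\bar B$ be the table of $V_\g$, where $\g$ has the same type as $\phi$. Suppose that $B$ and $\bar B$ agree in all orders less than $k$, where $k\ge1$. Let $K$ be the component of order $k$ of $B-\bar B$.
\begin{enumerate}
\item[(a)] $K$ is an element of $\cF^2$ of degree $1-k$, and $\de K\in\int\cJ\cA^3$.
\item[(b)] If $K$ is exact, then after a change of generators of $V$ the tables agree in all orders $\le k$.
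\item[(c)] If $B=\bar B$, then $V$ is a quotient of $V_\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an expression formed from the generators by means of $T$, normally ordered products and $\la$-brackets. Sesqui-linearity, quasi-commutativity, quasi-associativity and the Wick formulas rewrite it as $\nu$ of a polynomial, as in \cite{DK1}. The process terminates because every bracket lowers the degree. Fix one such procedure, treating the coefficients of the table as indeterminates. The same formulas then apply to $V$ and to $V_\g$, which proves (c).

If the integral terms in these identities are omitted, the procedure becomes the computation in a Poisson vertex algebra. Each integral term raises the order by at least one. Now apply the procedure to the Jacobi identity for three generators. The component of order $k$ of the result is the linearized Poisson expression, evaluated on the component of order $k$ of the table, plus terms involving only components of lower order.

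For $\bar B$ the result is zero, since $V_\g$ is freely generated. For $B$ it therefore vanishes in orders less than $k$, and in order $k$ it equals the linearized expression evaluated on $K$. The result lies in the kernel of $\nu$, so this last expression has coefficients in $\cR\subset\cJ$.

The same reasoning for skew-symmetry shows that $K_{ij}(\la)+K_{ji}(-\la-T)$ has coefficients in $\cR$. Its weight is less than $N$, so it is zero. This proves (a).

For (b), choose a primitive $\int\sum\xi_i\te_i$ of $K$, of order $k$ and degree $1-k$. Then $\xi_i$ has weight $\Delta_i$ and order $k$. For any constant $c$, the elements $u_i+c\,\nu(\xi_i)$ have the same images in $\gr V$ as the $u_i$. Passing to them does not affect orders less than $k$. In order $k$ only the Poisson terms linear in $\xi$ contribute, so a suitable $c$ cancels $K$.
\end{proof}

\section{Deformations of the $\la$-bracket}\label{s-def}

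\begin{theorem}\label{t-h2}
Every closed element of $\cF^2$ of degree $\le0$ and order $k\ge1$ is exact.
\end{theorem}

We reduce this to a statement about complexes of finitely generated $\cO$-modules, which we then prove using local cohomology.

\subsection{Polyvector fields}

Let $\cP=\cO\otimes\Lambda[\te_x,\te_y,\te_z]$ be the part of $\cA$ of order zero. Elements of $\cP^2$ have degree at least $2-N$. For $a\in\cO$ we have $\de a=\sum\te_jL_ja$, where $L_j=\{\,\cdot\,,u_j\}$. We call $a$ a \emph{Casimir} if $\de a=0$.

Put $I=(\phi_x,\phi_y,\phi_z)$, and let $\iota$ be the odd $\cO$-linear derivation of $\cP$ with $\iota\te_i=\phi_i$. It anticommutes with $\de$ and raises the degree by $N-1$. The Koszul complex $(\cP,\iota)$ is exact at $\cP^p$ for $p\ge1$. Parts (a) and (b) of the following lemma are essentially contained in \cite{P}.

\begin{lemma}\label{l-pv}
\begin{enumerate}
\item[(a)] The Casimirs are the polynomials in $\phi$. A Casimir of weight less than $2N$ that lies in $I^2$ is zero.
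\item[(b)] A closed element of $\cP^1$ of degree $\le0$ is zero.
\item[(c)] For $m\ge2$, every homogeneous polynomial of weight $n\ge(m-1)N-1$ lies in $I^m+\sum_jL_jI$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a$ be a homogeneous Casimir of positive weight. Then $da\wedge d\phi=0$, so $da=b\,d\phi$ by Koszul exactness. The polynomial $b$ is again a Casimir, and $a$ is proportional to $b\phi$ by Euler's identity. The first assertion follows by induction.

Each $\phi_i$ has weight at least $N/2$. Hence in weight $N$ the ideal $I^2$ contains only quadratic forms in the variables of weight $N/2$. Since $\phi$ involves $x$ and $\Delta_x<N/2$, we get $\phi\notin I^2$.

(b) If $v$ is such an element, then $\iota v\in I$ is a Casimir of weight less than $N$, so it is zero. Hence $v=\iota A$ with $A\in\cP^2$ of degree $\le1-N$, and therefore $A=0$.

(c) We have $L_xa=g_ya_z-2za_y$ and $L_ya=2za_x-g_xa_z$. Take $a=z^{s+1}b\in I$ with $b\in\CC[x,y]$. Modulo $\sum L_jI$ this gives
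\[
(s+1)g_yz^sb\equiv2z^{s+2}b_y,\qquad (s+1)g_xz^sb\equiv2z^{s+2}b_x.
\]
The algebra $\CC[x,y]/(g_x,g_y)$ vanishes in weights greater than $N-2$. Repeated use of these congruences thus reduces us to elements $z^sb$ in which $b$ has weight at most $N-2$. Then $sN/2\ge(m-2)N+1$, so $s\ge2m-3$. If $s\ge m$, then $z^sb\in I^m$.

The remaining case is $m=2$ and $s=1$, where $b$ has weight at least $N/2-1$. The algebra $\CC[x,y]/(g_{xx},g_{xy},g_{yy})$ is zero in type $A$. Its top weight is $0,3,4,12$ in types $D_r,E_6,E_7,E_8$ respectively, and this is always less than $N/2-1$. Hence $b\in(g_{xx},g_{xy},g_{yy})$. Finally, for $c\in\CC[x,y]$ we have, modulo $I^2$,
\[
L_y(g_xc)\equiv2zg_{xx}c,\qquad L_x(g_xc)\equiv-2zg_{xy}c,\qquad L_x(g_yc)\equiv-2zg_{yy}c.\qedhere
\]
\end{proof}

\subsection{The complexes $\cB_m$}

Let $\cB_1$ be the part of $\cA$ of order one. It is a differential graded $\cP$-module, free on the elements $u_i',\te_i'$. Let $\ep\colon\cB_1\to\cP$ be the odd $\cP$-linear map with $\ep u_i'=0$ and $\ep\te_i'=\phi_i$. Then $\ep T=\iota$ on $\cP$, and it follows that $\ep$ anticommutes with $\de$.

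Let $\cB_m$ be the $m$-th tensor power of $\cB_1$ over $\cP$. We can write
\[
\cB_m=\Lambda[\te_x,\te_y,\te_z]\otimes C^{\otimes m},\qquad C=C^0\oplus C^1,\quad C^0=\bigoplus\cO u_i',\quad C^1=\bigoplus\cO\te_i',
\]
where the powers of $C$ are taken over $\cO$. Decompose $\de=\de_0+\de_1+\de_2$, where $\de_p$ raises the number of undifferentiated $\te$'s by $p$. The map $\de_0$ is $\cO$-linear and is determined by $\de_0u_i'=\sum\pi_{ij}\te_j'$. On $C^{\otimes m}$ we have $\de_1=\sum\te_jL_j$. Here $L_j$ extends the Hamiltonian vector field above as a Lie derivative, and it commutes with $\de_0$.

By Koszul exactness, $H^0(C)=\cO\cdot T\phi$, and $\ep$ identifies $H^1(C)$ with $I$. Both identifications commute with the $L_j$. Put $M^q=H^q(C^{\otimes m},\de_0)$.

On $\CC^3\setminus0$ the complex $C$ is locally split. By the K\"unneth formula, $M^q$ is free there, with an $L_j$-invariant basis $b_\sigma$ indexed by the $q$-element subsets $\sigma\subset\{1,\dots,m\}$. The degree of $b_\sigma$ is $(m-q)N+q(1-N)$. Regular functions extend across the origin, so restriction gives maps
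\[
\rho\colon M^q\to\bigoplus_{|\sigma|=q}\cO\,b_\sigma
\]
that commute with the $L_j$.

\begin{lemma}\label{l-lc}
The map $\rho$ is bijective for $q=0$ and injective for $q=1$. For $q=2$, its kernel contains no nonzero element of degree $\le0$ that is annihilated by all the $L_j$.
\end{lemma}

\begin{proof}
Let $\m=(x,y,z)$. The kernel and cokernel of $\rho$ are the local cohomology modules $H^0_\m(M^q)$ and $H^1_\m(M^q)$. They have finite length, and $H^p_\m(\cO)=0$ for $p\ne3$, so $H^2_\m(M^q)=0$. The \v Cech complex on $x,y,z$ gives a spectral sequence
\[
E_2^{pq}=H^p_\m(M^q)\ \Longrightarrow\ H^{p+q-3}\bigl(H\otimes_\cO C^{\otimes m}\bigr),\qquad H:=H^3_\m(\cO).
\]
It is $\cO$-linear and graded, and it commutes with the $L_j$. Its limit vanishes for $p+q\le2$. Hence $E_2^{00}=E_2^{10}=E_2^{01}=0$, which is the first assertion. In particular $M^0=\cO\,b_\emptyset$ with $b_\emptyset=(T\phi)^{\otimes m}$.

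Since $E_2^{21}=0$, the differential $d_3$ embeds $H^0_\m(M^2)$ in $Hb_\emptyset/G$, where $G=d_2(E_2^{11})$. The image of $\rho$ on $M^1$ contains every $Ib_\sigma$, so $IE_2^{11}=0$ and $IG=0$. Let $\xi b_\emptyset$ represent an element of the image of $d_3$. It is killed by the edge map, so $\xi\,(T\phi)^{\otimes m}=0$ in $H\otimes_\cO(C^0)^{\otimes m}$. This means that $I^m\xi=0$.

Suppose that the element is homogeneous of degree $\le0$ and is annihilated by the $L_j$. Then $(L_j\xi)b_\emptyset\in G$, so $I\cdot L_j\xi=0$. The coefficient of $(xyz)^{-1}$ defines a perfect pairing between $\cO$ and $H$. The $L_j$ are skew-adjoint for it, because they are divergence-free. Hence $\xi$ is orthogonal to $I^m+\sum L_jI$.

If $\xi$ pairs with polynomials of weight $n$, then $\xi b_\emptyset$ has degree $mN-(N+1)-n\le0$. Thus $n\ge(m-1)N-1$, and $\xi=0$ by Lemma \ref{l-pv}(c).
\end{proof}

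\begin{lemma}\label{l-bm}
Let $a\in\cB_m^2$ be closed and homogeneous of degree $\le0$. If $m\ge2$, or if $m=1$ and $\ep a=0$, then $a$ is exact.
\end{lemma}

\begin{proof}
Write $a=a_0+a_1+a_2$, where $a_p$ has $p$ undifferentiated $\te$'s. We remove the three components in turn.

For $m=1$ we have $a_0=0$. Let $m\ge2$. The equation $\de a=0$ gives $\de_0a_0=0$ and $\sum\te_jL_ja_0=-\de_0a_1$. So the class $[a_0]\in M^2$ is annihilated by the $L_j$, and the coefficients of $\rho[a_0]$ are Casimirs. Their weight is $\deg a-2-(m-4)N$.
\begin{itemize}
\item If $m=2$, the only coefficient lies in $I^2$ and has weight less than $2N$.
\item If $m\ge3$ and $a_0\ne0$, then $2-N<\deg a\le0$, so the weight is not a multiple of $N$.
\end{itemize}
In both cases $\rho[a_0]=0$ by Lemma \ref{l-pv}(a), and then $[a_0]=0$ by Lemma \ref{l-lc}. Subtracting a coboundary, we may assume that $a_0=0$.

Now $a_1=\sum\te_jc_j$ with $\de_0c_j=0$. Write $\rho[c_j]=\sum_\sigma v_{j\sigma}b_\sigma$ and put $v_\sigma=\sum_j\te_jv_{j\sigma}\in\cP^1$. The equation $\de_1a_1+\de_0a_2=0$ shows that $\de v_\sigma=0$. For $m\ge2$, the degree of $v_\sigma$ is $\deg a-(m-2)N-1<0$, so $v_\sigma=0$ by Lemma \ref{l-pv}(b). For $m=1$ it vanishes because $\ep a=0$. Since $\rho$ is injective on $M^1$, we may subtract a coboundary and assume that $a_1=0$.

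Finally $\de_0a_2=0$, so $a_2\in\cP^2b_\emptyset$. Nonzero elements of this space have degree at least $2-N+mN>0$. Hence $a_2=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t-h2}}

Let $k\ge2$. Filter $\cA$ by the powers of the ideal generated by the variables of positive order. The $m$-th graded piece is the complex of coinvariants
\[
\bigl(\cB_m\otimes\CC[t_1,\dots,t_m]\bigr)_{S_m},
\]
where the exponent of $t_s$ counts the additional derivatives on the $s$-th factor. On this piece $T$ induces multiplication by $t_1+\dots+t_m$, which is injective for $m\ge1$. In order $k-1\ge1$ there is no piece with $m=0$. Hence the graded pieces of $\cF$ in order $k$ are the cokernels of these multiplication maps.

The cokernel for $m=1$ is zero in order $k\ge2$. The cokernels for $2\le m\le k$ are direct summands of sums of copies of $\cB_m$. Lemma \ref{l-bm} now gives the result.

Let $k=1$. A closed element is represented by some $a\in\cB_1^2$ with $\de a=T\tau$ and $\tau\in\cP^3$. Put $v=\ep a\in I\cP^1$. Then $\de v=-\iota\tau$, so $\iota v\in I^2$ is a Casimir. Its weight is $\deg a+2N-2<2N$, so it is zero by Lemma \ref{l-pv}(a).

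Therefore $v=\iota A$ with $A\in\cP^2$. Replacing $a$ by $a-TA$, we may assume that $\ep a=0$. Then $\iota\tau=0$, and so $\tau=0$. Thus $a$ is closed in $\cB_1$, and Lemma \ref{l-bm} applies. \qed

\section{Jacobi identity modulo relations}\label{s-jac}

Lemma \ref{l-comp} shows that $K$ is closed only modulo $\cJ$. This matters in principle: the lattice algebras in \cite{BD} satisfy the Jacobi identity only because of their relations. We show that under (I) this cannot happen.

\subsection{Cocycles of low degree}

\begin{lemma}\label{l-h3}
If $c\in\cA^3$ is closed and homogeneous of degree $\le-N$, then $c=0$.
\end{lemma}

\begin{proof}
We say that a monomial has \emph{type} $zzy$ if its odd factors are two derivatives of $\te_z$ and one of $\te_y$, and similarly for other words. For distinct letters $a,b$, put
\[
E_{ab}=\sum_n\te_a^{(n)}\,\partial/\partial\te_b^{(n)}.
\]
By the representation theory of $\sl_2$, this operator is injective on any type in which $b$ occurs more often than $a$. A type can occur in $c$ only if the weights of its three letters add up to at least $N+3$.

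In type $A$, this excludes $\te_x$, and the coefficients of $c$ involve only derivatives of $x$. By \eqref{delta}, the coefficient of the undifferentiated $\te_x$ in $\de c$ is $2(E_{yz}-E_{zy})c$. The eigenvalues of $E_{yz}-E_{zy}$ on cubic expressions are odd multiples of $\sqrt{-1}$. Hence $c=0$.

In types $D$ and $E$ we have
\[
c=c_{zzz}+c_{zzy}+c_{zzx}+c_{zyy}+c_{yyy}.
\]
The degrees of the coefficients are at most
\[
N/2-3,\quad \Delta_y-3,\quad \Delta_x-3,\quad 2\Delta_y-N/2-3,\quad 3\Delta_y-N-3,
\]
respectively. So no coefficient involves $z$, and only those of $c_{zzz}$ can involve $y$. In type $E$ we have $3\Delta_y=N$, so $c_{yyy}=0$.

The terms of $\de c$ of types $zzzx$ and $zzzy$ that involve the variables $z^{(n)}$ come only from $c_{zzz}$. Setting $z=1$ and $z^{(n)}=0$ for $n>0$ in these terms, we find that $c_{zzz}$ has constant coefficients. We now examine the terms free of the $z^{(n)}$.

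\emph{Type $zxxy$.} Only $c_{zzx}$ contributes. The coefficient of the undifferentiated $\te_y$ gives $E_{xz}c_{zzx}=0$, so $c_{zzx}=0$.

\emph{Type $zyyy$.} Only $c_{yyy}$ contributes, so we may assume type $D$. There $g_y=2xy$ and $g_{xy}=2y$. The coefficient of the undifferentiated product $y\te_z$ is
\[
-2\sum_n\Bigl(x^{(n)}\frac{\partial}{\partial x^{(n)}}+\te_y^{(n)}\frac{\partial}{\partial\te_y^{(n)}}\Bigr)c_{yyy}.
\]
The sum multiplies each monomial by a positive integer, so $c_{yyy}=0$.

\emph{Type $zxyy$.} Now only $c_{zzy}$ contributes. The coefficient of the undifferentiated $\te_x$ gives $E_{yz}c_{zzy}=0$, so $c_{zzy}=0$.

\emph{Type $zzxy$.} The coefficient of the undifferentiated $\te_x$ gives
\[
2E_{yz}c_{zzz}=\sum_nT^n(g_{yy}\te_z)\,\partial c_{zyy}/\partial\te_y^{(n)},
\]
where $g_{yy}$ is $2x$ or $6y$. The left side has constant coefficients, and the coefficients on the right have no constant term. So both sides vanish, and $c_{zzz}=0$. Let $c'$ be the component of $c_{zyy}$ containing the highest power of the undifferentiated variable $g_{yy}$. The corresponding top component of the right side is $g_{yy}E_{zy}c'$. Hence $c'=0$, and so $c_{zyy}=0$.
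\end{proof}

\begin{proposition}\label{p-closed}
Let $K\in\cF^2$ be homogeneous of degree $\le0$. If $\de K\in\int\cJ\cA^3$, then $\de K=0$.
\end{proposition}

\begin{proof}
Integrating by parts, write $\de K=\int\phi c$, where $c\in\cA^3$ is homogeneous of degree $\le-N$. Since $\de^2=0$, we have $\phi\,\de c=Tw$ for some $w\in\cA^4$ of degree $\le0$.

The operator $T$ is injective on $\cA^4/\cJ\cA^4$, as one sees from the terms of highest total order in the $\te$'s. Hence $w=\sum_n(T^n\phi)w_n$, a finite sum with $w_n$ of degree $\le-N$. This gives
\[
\phi\,(Tw_0-\de c)+\sum_{n\ge1}(T^n\phi)(Tw_n+w_{n-1})=0.
\]
Because the $T^n\phi$ form a regular sequence, each expression multiplying some $T^n\phi$ has coefficients in $\cJ$. Every $\te$ has degree greater than $-N/2$, so these coefficients have degree less than $N$, and therefore they vanish. By descending induction all the $w_n$ are zero, and so $\de c=0$. Now $c=0$ by Lemma \ref{l-h3}.
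\end{proof}

\subsection{Proof of Theorem \ref{t-main} and its corollaries}\label{s-pf}

The case $N=2$ was settled after Proposition \ref{p-pi}. For $N\ge3$, the tables of $V$ and $V_\g$ agree in order zero. Suppose that they agree in all orders less than $k$, and let $K$ be their difference in order $k$. It is closed by Lemma \ref{l-comp}(a) and Proposition \ref{p-closed}, and so it is exact by Theorem \ref{t-h2}. By Lemma \ref{l-comp}(b), we can make the tables agree in order $k$ as well. Their entries have weight less than $N$, so after finitely many steps they coincide. By Lemma \ref{l-comp}(c), $V$ is a quotient of $V_\g$.

For the converse, the brackets on $\sl_2^*$ and on $X_{V_\g}=\CC^3$ vanish only at the origin. A nonzero graded quotient of $V_\g$ maps onto $L_\g$, so it is not lisse. This proves Theorem \ref{t-main}.

In Corollary \ref{c-free}, the source and target of the surjection are both freely generated, with the same weights. So the surjection is an isomorphism.

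In Corollary \ref{c-ql}, suppose that $V$ is not lisse. The brackets $\{u_i,u_j\}$ have positive weight, so they vanish at $0$. Their common zeros in $X_V$ form a finite cone. Hence (I) holds, and simplicity gives $V=L_k(\sl_2)$ or $V=L_\g$.

Suppose that $L_\g$, with $r\ge2$, has a conformal vector $L$ defining its grading. Since $L_{(0)}=T$, the image of $L$ in $\CC[F]$ is Poisson central of weight $2$, so it is zero. Hence $L=\sum{:}b_i\,Tu_i{:}$ modulo terms of order at least two, with $b_i\in\cO$. Then $L_{(1)}$ acts on $\CC[F]$ as $-\sum b_i\{u_i,\cdot\,\}$. This gives $\Delta_ju_j=-\sum_ib_i\pi_{ij}$ modulo $\phi$, and so exactly, because $\Delta_j<N$. Multiplying by $\phi_j$ and summing over $j$ gives $N\phi=0$, a contradiction. \qed

\section{Algebras with a free boson}\label{s-bos}

In this section $V$ is as in Theorem \ref{t-bos}. We may assume that the polynomial $P$ is nonzero. We use the Jacobi identity for $e,e,f$, which reads
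\begin{equation}\label{eef}
[e_\la[e_\mu f]]=\pm[e_\mu[e_\la f]],
\end{equation}
with the plus sign exactly when $e$ is even. If $[e_\la f]\ne0$, then $e$ and $f$ have the same parity.

\subsection{Proof of Theorem \ref{t-bos} for $\al\ne0$}

Put $\be=1/\al$. The subalgebra generated by $h$ is an irreducible Fock module, so it is freely generated. In particular $[e_\la f]\ne0$ and $e\ne0$. The Jacobi identity for $h,e,f$ is a linear and homogeneous system of equations for $P$. Applying \cite[Lemma 4.1 and Proposition 4.5]{BD} to each homogeneous component, we get
\[
P=p(\la+T+\be h)1
\]
for a polynomial $p$ of some degree $d$. If $d=0$, we are in case (a). For $d\ge1$, rescale $e$ and shift $h$ so that $p$ is monic and has no term $\la^{d-1}$.

A term $\la^j$ of $p$ contributes to \eqref{eef} only in total degree at most $j-1$ in $\la,\mu$. The equations in total degrees $d-1$ and $d-2$ are therefore the same as for $p=\la^d$. They are solved in \cite[Lemmas 5.1, 5.2 and \S5.3]{BD}, with the following outcome:
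\begin{itemize}
\item if $d=1$, then $e$ is even;
\item if $d\ge2$, then either $\be=-1$ and $e$ is even, or $\be=d+1$ and $Te=\be\,{:}he{:}$.
\end{itemize}
The first two possibilities give (b) and (c). In the third, take the $\la$-bracket of the relation with $f$. The right Wick formula gives
\[
-\la P(\la)=\be\Bigl({:}(e^{T\partial_\la}h)P(\la){:}-{:}ef{:}-\int_0^\la P(\mu)\,d\mu\Bigr).
\]
The terms of positive degree in $\la$ lie in the Fock module. Their vacuum components satisfy $\la p(\la)=\be\int_0^\la p(\mu)\,d\mu$, which forces $p=\la^d$. Now (d) follows from \cite[Theorem 2.3(c)]{BD}. \qed

\subsection{Torsion vectors}

Let $\al=0$, so that all modes of $h$ commute. Identify $\cH=\CC[h,Th,\dots]$ with the polynomial ring in the operators $h_{(-k)}=T^{k-1}h/(k-1)!$, $k\ge1$. We call $v\in V$ a \emph{torsion vector} if $Qv=0$ for some nonzero $Q\in\cH$.

\begin{lemma}\label{l-tor}
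If $\vac$ or $e$ is a torsion vector, then the ideal generated by $e$ is nilpotent. The same holds with $f$ in place of $e$.
\end{lemma}

\begin{proof}
Suppose that $Q(h_{(-1)},\dots,h_{(-n)})v=0$ with $Q\ne0$. Put
\[
\Phi=Y(e,w_1)\cdots Y(e,w_n)v.
\]
Since $[e_\la e]=0$, the exponents of all the $w_i$ in $\Phi$ are bounded below. We have $Y(e,w)h_{(-k)}=(h_{(-k)}-w^{-k})Y(e,w)$, and therefore
\[
Q(h_{(-1)}-s_1,\dots,h_{(-n)}-s_n)\,\Phi=0,\qquad s_k=\sum_{i=1}^nw_i^{-k}.
\]
Give $h_{(-k)}$ weight $k$, and let $Q_0$ be the component of $Q$ of highest weight. The term of lowest total degree in $w_1,\dots,w_n$ of the operator above is the scalar Laurent polynomial $Q_0(-s_1,\dots,-s_n)$. It is nonzero, because $s_1,\dots,s_n$ are algebraically independent. Comparing terms of lowest degree gives $\Phi=0$.

Put $K_j=\{v\in V: Y(e,w_1)\cdots Y(e,w_j)v=0\}$. In any module, the vectors killed by $Y(e,w)$ form a submodule on which the ideal generated by $e$ acts by zero \cite[\S4.5]{LL}. By induction, the $K_j$ are submodules, and the modes of this ideal map $K_{j+1}$ into $K_j$. The $K_j$ are also stable under $T$.

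We have shown that $\vac$ or $e$ lies in some $K_n$. In either case $\vac\in K_{n+1}$, so $K_{n+1}=V$. The proof for $f$ is the same.
\end{proof}

\subsection{Proof of Theorem \ref{t-bos} for $\al=0$}

Suppose that one of $\vac,e,f$ is a torsion vector. By Lemma \ref{l-tor}, one of $e,f$ generates a nilpotent ideal. This ideal contains $Q\vac$, where $Q\in\cH$ is a nonzero coefficient of $P$. Hence $Q^s\vac=0$ for some $s$, and $\vac$ is a torsion vector. So both $e$ and $f$ generate nilpotent ideals. Their sum is nilpotent, as one sees by refining the two filtrations in the proof of the lemma. This is case (e).

Now suppose that none of $\vac,e,f$ is a torsion vector. The Jacobi identity for $h,e,f$ gives $P(\la+\mu)=P(\mu)$, so $P\in\cH$. By \eqref{eef} and skew-symmetry, $Y(P,w)e$ has at most a simple pole, and it has no pole if $e$ is odd.

The series $Y(P,w)e$ is obtained by evaluating the differential polynomial $P$ on $h(w)+1/w$, where $h(w)=\sum_{k\ge1}h_{(-k)}w^{k-1}$, and applying the result to $e$. Following \cite[\S6]{BD}, write $P$ in terms of the free generators $H_k=(T+h)^k1$, $k\ge1$, of $\cH$, and put $H_0=1$. The operator identity $\partial_w+h(w)+1/w=w^{-1}(\partial_w+h(w))w$ gives
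\[
H_k\bigl(h(w)+1/w\bigr)=H_k(h(w))+kH_{k-1}(h(w))/w.
\]
Let $P_s$ be the top homogeneous part of $P$ as a polynomial in the $H_k$, and let $s$ be its degree. The coefficient of $w^{-s}$ in $Y(P,w)e$ is then $P_s(1,2H_1,3H_2,\dots)\,e$. This is nonzero, because $e$ is not a torsion vector. Hence $s\le1$, and $s=0$ if $e$ is odd.

So $P$ is a linear combination of the $H_k$ with $k\ge0$. The same argument for $f$ shows that $P$ is a linear combination of the $H_k(-h)$. For $k\ge2$, the polynomial $H_k$ contains both linear and quadratic terms in $h$, so it is not proportional to $H_k(-h)$. Comparing weights, we get $P\in\CC+\CC h$, and $e,f$ are even unless $P$ is constant. These are cases (a) and (b). \qed

\section{The Poisson case}\label{s-poi}

\subsection{Proof of Theorem \ref{t-poi}}

Proposition \ref{p-pi} and Lemma \ref{l-rel} use only the Poisson structure of the associated graded algebra and the fact that $x_{(0)}$ is a derivation. They therefore hold for a Poisson vertex algebra $U$ as well. If $N=2$, then $U$ is a quotient of an affine Poisson vertex algebra of $\sl_2$.

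If $N\ge3$, Lemma \ref{l-comp} holds with $\cV_\phi$ in place of $V_\g$ and with $\bar B=\pi$. The proof is the same, except that there are no integral terms. By Proposition \ref{p-closed} and Theorem \ref{t-h2}, the induction of Section \ref{s-pf} removes all components of positive order from the table of $U$. Hence $U$ is a quotient of $\cV_\phi$. \qed

\begin{thebibliography}{AGV}

\bibitem[A1]{A1} T.~Arakawa, \emph{A remark on the $C_2$-cofiniteness condition on vertex algebras}, Math. Z. \textbf{270} (2012).

\bibitem[A2]{A2} T.~Arakawa, \emph{$W$-algebras at the critical level}, Contemp. Math. \textbf{565} (2012); arXiv:1111.6329.

\bibitem[AK]{AK} T.~Arakawa and K.~Kawasetsu, \emph{Quasi-lisse vertex algebras and modular linear differential equations}, Progr. Math. \textbf{326} (2018).

\bibitem[AM]{AM} T.~Arakawa and A.~Moreau, \emph{Arc spaces and chiral symplectic cores}, arXiv:1802.06533.

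\bibitem[AGV]{AGV} V.~Arnold, S.~Gusein-Zade and A.~Varchenko, \emph{Singularities of differentiable maps}, Vol.~I, Birkh\"auser, 1985.

\bibitem[BD]{BD} B.~Bakalov and A.~De Sole, \emph{Non-linear Lie conformal algebras with three generators}, Selecta Math. \textbf{14} (2009); arXiv:0710.2281.

\bibitem[BN]{BN} D.~Butson and S.~Nair, \emph{On the deformation theory of chiral quantizations}, arXiv:2606.27341.

\bibitem[DSV]{DSV} P.~Damianou, H.~Sabourin and P.~Vanhaecke, \emph{Transverse Poisson structures to adjoint orbits in semi-simple Lie algebras}, Pacific J. Math. \textbf{232} (2007); arXiv:math/0605660.

\bibitem[DK1]{DK1} A.~De Sole and V.~Kac, \emph{Freely generated vertex algebras and non-linear Lie conformal algebras}, Comm. Math. Phys. \textbf{254} (2005).

\bibitem[DK2]{DK2} A.~De Sole and V.~Kac, \emph{Finite vs affine $W$-algebras}, Jpn. J. Math. \textbf{1} (2006).

\bibitem[DK3]{DK3} A.~De Sole and V.~Kac, \emph{The variational Poisson cohomology}, Jpn. J. Math. \textbf{8} (2013).

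\bibitem[GK]{GK} N.~Genra and T.~Kuwabara, \emph{Strong generators of the subregular $W$-algebra and combinatorial description at critical level}, arXiv:1811.08755.

\bibitem[G]{G} E.~Getzler, \emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations}, Duke Math. J. \textbf{111} (2002).

\bibitem[LL]{LL} J.~Lepowsky and H.~Li, \emph{Introduction to vertex operator algebras and their representations}, Birkh\"auser, 2004.

\bibitem[Li]{Li} H.~Li, \emph{Abelianizing vertex algebras}, Comm. Math. Phys. \textbf{259} (2005).

\bibitem[LZ]{LZ} S.-Q.~Liu and Y.~Zhang, \emph{Jacobi structures of evolutionary partial differential equations}, Adv. Math. \textbf{227} (2011).

\bibitem[M]{M} M.~Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001).

\bibitem[P]{P} A.~Pichereau, \emph{Poisson (co)homology and isolated singularities}, J. Algebra \textbf{299} (2006); arXiv:math/0511201.

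\bibitem[S]{S} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\end{thebibliography}

\end{document}
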